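\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\modo}[1]{{\left|#1\right|}}

\begin{document}
\title[Blow up for the cheap Navier-Stokes equation]
{A short proof of blow up for the\\
cheap Navier-Stokes equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Montgomery-Smith found Schwartz initial data for which the solution of the
cheap Navier-Stokes equation, at a specified later time, belongs to no
Triebel-Lizorkin or Besov space.  We give a simpler proof of his theorem,
with a better constant.  The Fourier transform of the solution is bounded
below by a geometric series, namely the one that solves the ordinary
differential equation $v'=v^2/2$.  Checking this bound comes down to
differentiating $e^{k^2s}s^{k-1}$.
\end{abstract}

\maketitle

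This paper concerns the {\em cheap Navier-Stokes equation}
\[
\frac{\partial u}{\partial t} = \Delta u + \sqrt{-\Delta}(u^2),
\]
in which $u_t$, the solution at time $t$, is a scalar function or
distribution on $\R^n$.  Montgomery-Smith \cite{M} introduced it as a model
to which the semigroup method for the Navier-Stokes equation applies
unchanged.  He proved that its solutions can blow up in finite time, and so
that method alone cannot give global solutions for large data.  Our aim is to
give a simpler proof of this blow up.

Normalize the Fourier transform by
$f(x)=\int e^{ix\cdot\xi}\hat f(\xi)\,d\xi$, so that products become
convolutions.  The equation for a mild solution then reads
\begin{equation}
\label{mild}
\hat u_t = e^{-t\modo\xi^2}\hat u_0
+\int_0^t e^{(s-t)\modo\xi^2}\modo\xi\,(\hat u_s*\hat u_s)\,ds .
\end{equation}
As in \cite{M}, we consider mild solutions with non-negative Fourier
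transform, and we use them only through \eqref{mild}.  A non-negative
distribution is a measure, so \eqref{mild} is an identity between
non-negative measures.  We allow its right hand side to be infinite, and we
need no continuity in time.  We write $\hat u_t(E)$ for the mass of a set
$E$, which is $\int_E\hat u_t\,d\xi$ when $\hat u_t$ is a function.

The proof in \cite{M} follows the solution through the dyadic frequencies
$2^k$.  It constructs waiting times $t_k$, establishes a doubly exponential
lower bound at the $k$th scale for $t\ge t_k$, and finishes with embedding
theorems and a Littlewood-Paley estimate.  The same iteration is used by
Gallagher and Paicu \cite{GP} for divergence free models, and by Brandolese
and Cortez \cite{BC} for the nonlinear heat equation.  Dascaliuc, Pham and
Thomann \cite{DPT} recover blow up in another way, after representing the
solution by a branching process.

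Comparison arguments in Fourier space go back at least to Palais \cite{P},
and comparison of a parabolic equation with an ordinary differential equation
is classical \cite{Ka}.  The argument closest to ours is that of Khanal, Wu,
Yuan and Zhang \cite[Theorem~2.1]{KWYZ} for the periodic complex Burgers
equation with data $ae^{ix}$.  Like them, we offset the dissipation at
frequency $k$ by counting all $k-1$ ways of writing $k=i+j$.  Their proof,
however, also proceeds through a sequence of waiting times.  What we add is a
single explicit lower bound that is valid from time zero.  With it, no waiting
times, dyadic scales or function space estimates are needed.

\begin{thm}
\label{main}
Let $B$ be a closed convex subset of $\{\xi:1/2\le\modo\xi\le1\}$, and let
$0<T\le1/4$.  Suppose that $u$ is a mild solution of the cheap Navier-Stokes
equation on $[0,T]$ with non-negative Fourier transform, and that
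\[
\hat u_0(B) > 2e^T/T .
\]
Then $u_T$ is not a tempered distribution, even modulo polynomials.
\end{thm}

The main theorem of \cite{M} is a special case.  To state it, let $B_\pm$ be
the closed balls of radius $1/4$ centered at $\pm(3/4,0,\dots,0)$.

\begin{cor}[Montgomery-Smith]
\label{MS}
Let $w$ be a Schwartz function such that $\hat w\ge0$, $\int\hat w=2$, and
$\hat w$ is supported in $B_+\cup B_-$.  Let $A>2^{13/3}$, and let $u$ be a
mild solution of the cheap Navier-Stokes equation with non-negative Fourier
transform and $u_0=Aw$.  Then at time $T=\log(2^{1/3})$, no Triebel-Lizorkin
or Besov space contains $u_T$.
\end{cor}

In fact the proof shows that $2^{13/3}\approx20.2$ may be replaced by $11$.

Our lower bound is modelled on the series
\[
v=\sum_{k\ge1}(t/2)^{k-1}f^k ,
\]
which solves $v'=v^2/2$ with $v(0)=f$.  To carry it over to \eqref{mild}, we
need only observe that
\begin{equation}
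\label{key}
\int_0^t e^{k^2(s-t)}\,k(k-1)s^{k-2}\,ds \ \ge\ t^{k-1}
\qquad (k\ge2,\ \ 0\le t\le1/4).
\end{equation}
Indeed $k^2s\le(k/2)^2\le(k-1)^2$, so the integrand is at least
\[
e^{k^2(s-t)}(k-1+k^2s)\,s^{k-2}
=\frac{d}{ds}\Bigl(e^{k^2(s-t)}s^{k-1}\Bigr).
\]

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\mu$ be the restriction of $e^{-T}\hat u_0$ to $B$, and let
$a=e^{-T}\hat u_0(B)$, so that $aT/2>1$.  The convolution power $\mu^{*k}$
has mass $a^k$.  Since $B$ is convex, $\mu^{*k}$ is supported in $kB$, where
$k/2\le\modo\xi\le k$.  We claim that for every $N\ge1$,
\begin{equation}
\label{series}
\hat u_t\ \ge\ \sum_{k=1}^N(t/2)^{k-1}\mu^{*k}
\qquad(0\le t\le T).
\end{equation}
The first term on the right of \eqref{mild} is at least $\mu$, which gives
the case $N=1$.  If \eqref{series} holds for $N-1$, then squaring it gives
\[
\hat u_s*\hat u_s\ \ge\ \sum_{k=2}^N(k-1)(s/2)^{k-2}\mu^{*k} .
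\]
Substitute this into \eqref{mild}, and use $k/2\le\modo\xi\le k$ in the $k$th
term.  We obtain
\[
\hat u_t\ \ge\ \mu+\sum_{k=2}^N 2^{1-k}
\left(\int_0^t e^{k^2(s-t)}\,k(k-1)s^{k-2}\,ds\right)\mu^{*k},
\]
and by \eqref{key}, this proves \eqref{series} for $N$.

It follows that $\hat u_T(kB)\ge a(aT/2)^{k-1}$, which grows exponentially
in $k$.  Now take $0\le\chi\in C_c^\infty(\R^n\setminus\{0\})$ with $\chi=1$
on $B$.  Each Schwartz seminorm of $\chi(\cdot/k)$ grows at most polynomially
in $k$.  So if $u_T$ were a tempered distribution, or one modulo polynomials,
then $\hat u_T(kB)\le\langle\hat u_T,\chi(\cdot/k)\rangle$ would also grow at
most polynomially, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{MS}]
At least one of the balls $B_\pm$ has $\hat u_0(B_\pm)\ge A$; call it $B$.
Since $1/8<T<1/4$, we have $2e^T/T<16e^T=2^{13/3}<A$.  (More precisely,
$2e^T/T\approx10.91$.)  Thus Theorem~\ref{main} applies.  This completes the
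proof, because every Triebel-Lizorkin or Besov space consists by definition of
tempered distributions, taken modulo polynomials in the homogeneous case.
\end{proof}

\end{document}
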